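\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\Succ}{\mathrm{Succ}}

\begin{document}

\title{\Large Proving Dynamic Lower Bounds on the Real RAM\\ by Counting Sign Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study dynamic data structures on the real RAM. A register of this machine holds an exact real number, so cell-probe lower bounds do not apply to it, even when all operations have $O(\log n)$-bit arguments. We prove that partial sums and dynamic connectivity require $\Omega(\log n)$ amortized time per operation on the real RAM. The best previous bound for machines with exact reals was the $\Omega(\log n/\log\log n)$ bound of Ben-Amram and Galil from 2002. We also prove that weighted planar range counting requires $\Omega((\log n/\log\log n)^2)$ query time if updates take polylogarithmic time. The three bounds are tight (for connectivity, on forests), and they hold for every finite set of semialgebraic instructions. They cannot come from a general constant-overhead simulation: we give a problem of cell-probe complexity $\Omega(\log n)$ that the real RAM solves in constant time per operation.
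\end{abstract}

\section{Introduction.}

The real RAM is the standard machine of computational geometry~\cite{EHM}. It extends the word RAM with registers that store real numbers and operate on them exactly at unit cost. The extension is useful even on discrete inputs, because a long table can be packed into one number and then added or multiplied in one step. For example, it gave a truly subcubic algorithm for shortest paths with integer weights as early as 1976~\cite{Yuval}; see the discussion in~\cite{FPS}. Rounding is excluded, as it would make PSPACE-complete problems easy~\cite{HS}.

Lower bounds for dynamic data structures are usually proved in the cell-probe model~\cite{Yao}. Every such proof uses the fact that a cell holds few bits, which is false for a real register. We ask whether the optimal bounds known for the basic dynamic problems remain true on the real RAM.

We use the following model. Fix a finite set $\Phi$ of semialgebraic functions $\varphi:\real^{r}\to\real$ of various arities. It may contain the four arithmetic operations, square roots, and the roots of polynomials of bounded degree, with the value $0$ wherever these are undefined. The memory has $2^w$ cells, where $w\ge\log n$ and logarithms are binary. Each cell is either a \emph{word cell}, which holds $w$ bits, or a \emph{real cell}, which holds a real number. The initial memory is arbitrary but fixed. An update or a query is carried out by a sequence of unit-cost \emph{steps} of the following kinds.
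\begin{itemize}
\item Read a word cell, or test the sign of a real cell.
\item Write a given word to a word cell, or a given real number to a real cell.
\item Apply some $\varphi\in\Phi$ to the contents of real cells, and write the value to a real cell.
\item Halt. The answer is either given explicitly or read from a real cell.
\end{itemize}
The next step, including its addresses and its given values, is an arbitrary function of the current operation and of the words and signs that this operation has obtained so far. Without real cells this is the cell-probe model. It simulates the real RAM of~\cite{EHM}, with any word instructions, at constant overhead. Our lower bounds are proved in this model, and their hidden constants may depend on $\Phi$.

We consider deterministic data structures. Each bound concerns the expected cost under a fixed input distribution, so it extends to Las Vegas structures by fixing the random coins.

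\subsection{Previous work.}

\noindent{\bf Partial sums.} The problem is to maintain an array of $n$ integers from $\{0,\dots,n-1\}$, where an update changes an entry and a query asks for the sum of a prefix. A balanced tree takes $O(\log n)$ time per operation. Fredman and Saks~\cite{FS} proved a cell-probe lower bound of $\Omega(\log n/\log\log n)$ by the chronogram method. P\u{a}tra\c{s}cu and Demaine~\cite{PD} introduced the information transfer method and obtained the tight bound $\Omega(\log n)$ for $w=O(\log n)$.

\medskip
\noindent{\bf Connectivity.} The problem is to maintain a graph on $n$ vertices under edge insertions and deletions, where a query asks whether two vertices are connected. Forests can be maintained in $O(\log n)$ time~\cite{ST}. An $\Omega(\log n/\log\log n)$ bound follows by reduction from prefix parity~\cite{HF,MSVT}. The tight cell-probe bound $\Omega(\log n)$ is again from~\cite{PD}.

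\medskip
\noindent{\bf Range counting.} An update inserts a point of the $n\times n$ grid with an $O(\log n)$-bit weight, and a query asks for the total weight of the points that a given point dominates. Larsen~\cite{Larsen} combined the chronogram method with cell sampling~\cite{PTW}. He proved that worst-case update time $t_u$ forces query time $\Omega((\log n/\log(wt_u))^2)$. Later work in the cell-probe model covers amortization~\cite{WY} and problems with Boolean answers~\cite{Ko,LWY}.

\medskip
\noindent{\bf Machines with exact reals.} The closest work to ours is by Ben-Amram and Galil~\cite{BG}. They carried the chronogram method over to algebraic RAMs, whose cells have infinite precision and whose instructions are arithmetic, and they recovered the bounds of Fredman and Saks there. This method stops at $\Omega(\log n/\log\log n)$. We know of no better bound with exact reals for any of the three problems above. Frandsen, Hansen, and Miltersen~\cite{FHM} proved polynomial bounds on the real RAM for dynamic algebraic problems, such as the matrix--vector product. The inputs there range over an infinite set, whereas our inputs are short and can be packed.

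\subsection{Our results}

Our main tool bounds the information that a few cells of either kind can pass to a computation. Suppose that $P$ cells are used by a run of $T$ steps and by polynomially many side queries of $O(\log n)$ steps each. Then the outcomes of all the side queries together carry only $O(T+P\log n)$ bits, for $w=O(\log n)$. It is essential that $T$ and $P$ are added here. The run may compute polynomials of degree $2^T$, so counting sign patterns directly, as in~\cite{GJ,Warren}, would give a term $PT$. We avoid this by counting sign conditions on a variety that describes the run.

\medskip
\emph{Partial sums and connectivity.} Both problems require $\Omega(\log n)$ amortized time per operation when $w=O(\log n)$. For connectivity this holds even if the graph is always a disjoint union of paths. We use the time tree, the bit-reversal order, the permutation graphs, and the separators of~\cite{PD}. Their decoder guesses the arguments of the queries and follows the data structure to check the guess. A real register can defeat such an argument, so we decode from queries that are never executed.

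\medskip
\emph{Range counting.} Larsen's bound $\Omega((\log n/\log(wt_u))^2)$ holds on the real RAM. We follow his plan, which uses epochs, cell sampling, and grids of many aspect ratios. We give a self-contained proof of the combinatorial step.

\medskip
\emph{A separation.} There is a problem with $O(\log n)$-bit arguments and one-bit answers that needs $\Omega(\log n)$ cell probes per operation, but only $O(1)$ time on the real RAM.

\medskip
In summary, exact real arithmetic does not speed up these three problems, although it does break some cell-probe lower bounds.

\section{Background results on real algebraic geometry}

The \emph{sign condition} of a list of polynomials at a point is the vector of their signs there. We need a bound on the number of sign conditions on a variety that separates the degree of the variety from the degree of the polynomials. The following is a weakened form of~\cite[Theorem~1.1]{BB}.

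\begin{theorem}[\cite{BB}]\label{thm:BB}
Let $V\subseteq\real^K$ be the common zero set of finitely many polynomials of degree at most $d_0\ge1$, and suppose that $V$ has real dimension at most $P$. A list of $s\ge1$ polynomials of degree at most $d\ge 2d_0$ has at most $O(d_0)^{K+1}(sd)^P$ sign conditions on $V$.
\end{theorem}

We also use two standard facts~\cite{BPR}. A set that is first-order definable from semialgebraic sets is semialgebraic, and a projection with finite fibers preserves dimension. The next lemma gives two ways to replace an instruction by polynomials.

\begin{lemma}\label{lem:instr}
There is a constant $c_1\ge 2$ such that the following hold for every $\varphi\in\Phi$.
\begin{enumerate}[{\em (i)}]
\item There is a finite list of polynomials $p(x,y)=\sum_{j=0}^{e}p_j(x)y^j$, each with its own $e\ge1$, such that for every $x$, some member satisfies $p(x,\varphi(x))=0$ and $p_e(x)\ne0$. We call the first such member the \emph{relation} of $\varphi$ at $x$.
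\item Let $f(z,y)$ have degree at most $d\ge1$, and let every entry of $x$ be a constant or a coordinate of $z$. The sign of $f(z,\varphi(x))$ is determined by the signs of at most $c_1$ polynomials in $z$ of degree at most $c_1d$.
\end{enumerate}
\end{lemma}
\begin{proof}
The graph of $\varphi$ is described by the signs of finitely many polynomials $g(x,y)$. Fix $x$. Some $g$ vanishes at $(x,\varphi(x))$ while $g(x,\cdot)$ is not the zero polynomial. Otherwise all the signs would be constant for $y$ near $\varphi(x)$, and the graph would contain a vertical segment. Let $e\ge1$ be the degree of $g(x,\cdot)$, and delete from $g$ the terms of higher degree in $y$. There are finitely many such truncations, which proves (i).

For (ii), take any $p$ in the list. Pseudo-division in $y$ gives
\[
p_e(x)^{2d}f(z,y)=h(z,y)\,p(x,y)+\sum_{j<e}a_j(z)y^j,
\]
where every $a_j$ has degree $O(d)$. If $p$ is the relation of $\varphi$ at $x$, then $f(z,\varphi(x))$ has the sign of $\sum_{j<e}a_j(z)\varphi(x)^j$. Consider the set of pairs $(x,a)\in\real^r\times\real^e$ such that $p$ is the relation at $x$ and $\sum_{j<e}a_j\varphi(x)^j$ has a prescribed sign. This set is semialgebraic and does not depend on $f$. Fix defining polynomials for these finitely many sets, and substitute $a_j(z)$ for $a_j$.
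\end{proof}

Finally, we need the separating families used in~\cite{PD}.

\begin{lemma}\label{lem:sep}
For every $T\ge1$ there is a family of $2^{O(T+\log w)}$ sets of cells with the following property. If $Y_0$ and $Y_1$ are disjoint sets of cells of total size at most $T$, then some member contains $Y_1$ and is disjoint from $Y_0$.
\end{lemma}
\begin{proof}
We may assume that $T$ is an integer. There are at most $2^{(w+2)T}$ pairs $(Y_0,Y_1)$. A uniformly random set serves a given pair with probability at least $2^{-T}$. By the union bound, $2^T(w+2)T$ independent random sets serve all pairs with positive probability.
\end{proof}

\section{Describing a computation with polynomials}

An execution \emph{imports} a cell if it reads the cell before writing to it. Let $B$ be a fixed, possibly empty, sequence of operations. A \emph{trial} for $B$ is a triple $(j,q,a)$, where $q$ is a query and $a$ is a claimed answer. To perform the trial, we run $q$ on a copy of the memory as it stands after the first $j$ operations of $B$. Trials therefore affect neither $B$ nor one another. A trial \emph{imports} a cell if $q$ imports it and the first $j$ operations of $B$ do not write to it.

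Fix a memory state $M_0$, two sets of cells $X$ and $Y$, a nonempty finite set $\Q$ of trials, and numbers $T\ge0$ and $t\ge1$. For an assignment $\xi$ of contents to the cells of $X$, let $M_\xi$ be the state obtained from $M_0$ by installing $\xi$. This state need not be reachable by the data structure. We call $\xi$ \emph{admissible} if $B$, started from $M_\xi$, finishes within $T$ steps. A trial $(j,q,a)$ \emph{succeeds} for an admissible $\xi$ if $q$ halts within $t$ steps with answer $a$ and the trial imports no cell of $Y$. Let $\Succ(\xi)\subseteq\Q$ be the set of trials that succeed.

\begin{lemma}\label{lem:main}
As $\xi$ ranges over the admissible assignments, $\Succ(\xi)$ takes at most
\[
2^{O(1+T+|X|(w+t+\log|\Q|))}
\]
different values.
\end{lemma}
\begin{proof}
Fix the contents of the word cells in $X$. There are at most $2^{w|X|}$ choices. Let $\theta\in\real^P$ list the contents of the real cells in $X$, where $P\le|X|$.

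\medskip
\noindent{\bf The run of $B$.} The \emph{transcript} of $\xi$ has one symbol for each step of $B$. The symbol is the outcome if the step is a sign test, the relation of $\varphi$ at the current arguments if the step applies $\varphi$, and a blank otherwise. There are $2^{O(1+T)}$ transcripts. Fix one, and consider only the assignments that produce it. By induction on the steps, all of them perform the same steps and have the same contents in all word cells at all times.

As in~\cite{BenOr}, we introduce new variables for the intermediate values. A step that applies $\varphi$ with recorded relation $p$ receives two variables $y$ and $u$ and the equations
\[
p(x,y)=0,\qquad u\cdot p_e(x)=1.
\]
Each entry of the argument $x$ is a constant, a coordinate of $\theta$, or the variable $y$ of an earlier step. These equations have bounded degree and define a variety $V\subseteq\real^K$ with $K\le P+2T$. Given $\theta$ and the variables of the earlier steps, the equations leave finitely many choices for $(y,u)$. Hence the projection of $V$ to $\theta$ has finite fibers, and $\dim V\le P$.

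The values that actually occur in the run from $M_\xi$ form a point $z(\xi)\in V$. At any moment of the run, each real cell holds either a constant or a coordinate of $z(\xi)$. Which constant or coordinate it holds does not depend on $\xi$.

\medskip
\noindent{\bf The trials.} Unfold the first $t$ steps of a trial $(j,q,a)$ into a tree. The word cells are known, so the tree branches only at sign tests and has $2^{O(t)}$ nodes. The path that is followed determines whether the query halts and whether the trial imports a cell of $Y$. It also determines the answer, unless the answer is read from a real cell. In that case we add one more test, for the sign of the content of this cell minus $a$.

The quantity tested at a node has degree at most one in $z$ and in at most $t$ further variables. Each further variable is the value of some $\varphi\in\Phi$ at constants and earlier variables. Eliminate these variables from the last to the first by Lemma~\ref{lem:instr}(ii). The outcome of the test is then determined by the signs at $z(\xi)$ of at most $c_1^t$ polynomials of degree at most $c_1^t$.

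Thus $\Succ(\xi)$ is determined by the sign condition at $z(\xi)\in V$ of $|\Q|\,2^{O(t)}$ polynomials of degree $2^{O(t)}$. By Theorem~\ref{thm:BB}, there are at most $2^{O(K+1)}\bigl(|\Q|\,2^{O(t)}\bigr)^P$ such sign conditions. Multiplying by the number of choices for the words and for the transcript gives the lemma.
\end{proof}

\section{Applications.}

Throughout this section $n$ is sufficiently large, and $r$ is a constant that bounds the number of cells read by one step.

\subsection{Partial sums.}\label{sec:sums}

We first prove an information transfer bound that serves both partial sums and connectivity. Let $c$ be a constant and let $w\le c\log n$. Consider the following experiment.
\begin{itemize}
\item The memory starts in a fixed state $M_0$ of the data structure. A sequence $B$ of operations is fixed, and so is a set $\Q$ of at most $n^c$ trials for $B$. The trials are divided into $N\ge1$ \emph{slots}.
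\item A vector $g$, which consists of one trial from each slot, is drawn uniformly from a set $\Gamma$ with $|\Gamma|\ge n^{N/c}$. A sequence $A=A(g)$ is executed, followed by $B$.
\item A trial in $\Q$ claims the correct answer if and only if it is an entry of $g$. We call these $N$ trials \emph{true}.
\end{itemize}
Let $T$ be the total number of steps taken by $A$, $B$, and the true trials. Let $X$ be the set of cells that are written by $A$ and imported by $B$ or by a true trial.

\begin{lemma}\label{lem:transfer}
There is a constant $\eps>0$, depending only on $c$ and $\Phi$, such that
\begin{equation}\label{eq:transfer}
\E\bigl[\,|X|+T/\log n\,\bigr]\ge\eps N .
\end{equation}
\end{lemma}
\begin{proof}
Suppose not. By Markov's inequality, at least half of the vectors $g\in\Gamma$ satisfy $|X|\le2\eps N$ and $T\le T_0:=2\eps N\log n$. We show that there are fewer such vectors than this.

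Take one of them. Let $W\supseteq X$ be the set of cells written by $A$. Let $R$ be the set of cells outside $W$ that are imported by $B$ or by a true trial. Then $|W|+|R|\le(r+1)T_0$. From the family of Lemma~\ref{lem:sep} for the size $\lceil(r+1)T_0\rceil$, choose a set $Y$ that contains $W\setminus X$ and is disjoint from $X\cup R$. Let $\xi$ be the contents of $X$ at the end of $A$.

The state $M_\xi$ differs from the actual state at the end of $A$ only in $W\setminus X$. Since $B$ imports no such cell, it runs identically from the two states. So $\xi$ is admissible for the bound $T_0$. Define $\Succ(\xi)$ with $t=\lceil\log n\rceil$.

A trial that succeeds imports no cell of $W\setminus X$. It therefore runs as it would on the actual data structure, and so it is true. Conversely, a true trial imports only cells of $X\cup R$, so it succeeds unless it takes more than $t$ steps. At most $T_0/t\le2\eps N$ true trials take that long. Hence $g$ is determined by $\Succ(\xi)$ and by its entries in the at most $2\eps N$ slots in which no trial succeeds.

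There are at most $(2^w+1)^{2\eps N}$ choices for $X$ and $2^{O(1+T_0+\log w)}$ choices for $Y$. Given these, Lemma~\ref{lem:main} leaves $2^{O(1+\eps N\log n)}$ choices for $\Succ(\xi)$. The remaining entries have at most $n^{2c\eps N}$ choices. It follows that
\[
n^{N/c}/2\le 2^{O(\eps N\log n+\log\log n)},
\]
where the hidden constant does not depend on $\eps$. This is false if $\eps$ is small and $n$ is large.
\end{proof}

Next we sum~\eqref{eq:transfer} over time, as in~\cite{PD}. Our random sequences consist of $k=2^h$ \emph{phases}, numbered $0,\dots,k-1$, where $h=\Theta(\log n)$. Each phase comes with $\kappa$ slots and hence with $\kappa$ true trials. Build a complete binary tree over the phases. For an internal node $v$, let $A_v$ and $B_v$ be the phases under its left and right child, and let $\ell_v$ be the number of phases in each.

Suppose that, after conditioning on part of the randomness, $A_v$ and $B_v$ form an experiment as above, with the $\kappa\ell_v$ slots of $B_v$. Let $X_v$ and $T_v$ be the corresponding quantities. Averaging over the conditioning, we get $\E[\,|X_v|+T_v/\log n\,]\ge\eps\kappa\ell_v$.

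Let $T^*$ count the steps of all phases and all true trials. The values $T_v$ on one level of the tree sum to at most $T^*$. For every cell of $X_v$, some step in $B_v$, or in one of its true trials, reads a content that was written in $A_v$. This read determines $v$, because $v$ is the lowest common ancestor of the phases of the write and the read. Hence $\sum_v|X_v|\le rT^*$. Since $\sum_v\ell_v=hk/2$, we obtain $(r+h/\log n)\,\E[T^*]\ge\eps\kappa hk/2$, that is,
\begin{equation}\label{eq:total}
\E[T^*]=\Omega(\kappa k\log n).
\end{equation}

Let $\rev(\tau)$ be the number obtained by reversing the $h$ bits of $\tau$. The phases of $A_v\cup B_v$ share their high bits, the next bit is $0$ in $A_v$ and $1$ in $B_v$, and the low bits are arbitrary. So the positions $\rev(\tau)$ \emph{interleave}: in increasing order they come alternately from $A_v$ and from $B_v$, starting with $A_v$.

For partial sums, let $k$ be the largest power of two that is at most $n$. The array is initially zero. Phase $\tau$ sets the entry $\rev(\tau)$ to an independent uniform value $x_\tau\in\{0,\dots,n-1\}$ and then asks for the sum of the prefix that ends at $\rev(\tau)$. The phase has one slot. Its trials repeat this query just after the update and claim the answers $0,\dots,n^2$. The true trial costs as much as the query itself, so $T^*$ is at most twice the actual cost.

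Fix a node $v$ and condition on all $x_\tau$ with $\tau\notin A_v$. This fixes the state before $A_v$ and all operations of $B_v$. By interleaving, the answers in $B_v$, read in order of position, determine the values in $A_v$ one at a time. So the vector of true trials is uniform on a set of size $n^{\ell_v}$, and it determines $A_v$. Thus~\eqref{eq:total} holds with $\kappa=1$.

\begin{theorem}\label{thm:sums}
Let $w=O(\log n)$. Every real RAM data structure for partial sums of $n$ integers from $\{0,\dots,n-1\}$ takes $\Omega(n\log n)$ time on some sequence of $O(n)$ operations.
\end{theorem}

\subsection{Connectivity.}

Let $k$ be the largest power of two with $2k(k+1)\le n$. We use the vertices $(b,i,j)$ with $b\in\{0,1\}$, $i\in\{1,\dots,k\}$, and $j\in\{0,\dots,k\}$. We call $b$ the \emph{copy}, $i$ the \emph{row}, and $j$ the \emph{column}. For each copy $b$ and each $j<k$, a permutation $\pi_{b,j}$ of the rows defines the edges from $(b,i,j)$ to $(b,\pi_{b,j}(i),j+1)$. The graph is a disjoint union of paths. Before phase $0$, we insert the $2k^2$ edges that make every permutation the identity.

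Phase $\tau$ proceeds as follows. Let $j=\rev(\tau)$. In each copy $b$, delete the edges of $\pi_{b,j}$ and insert the edges of an independent uniform permutation in its place. Let $\sigma_{b,\tau}=\pi_{b,j}\circ\cdots\circ\pi_{b,0}$ be the product of the current permutations. Then $(b,i,0)$ is connected to $(b,i',j+1)$ if and only if $i'=\sigma_{b,\tau}(i)$. For each row $i$ in turn, flip a fresh fair coin $b=b_{\tau,i}$ and execute the query
\[
\text{``Is $(b,i,0)$ connected to $(b,\sigma_{b,\tau}(i),j+1)$?''}
\]
The whole sequence has $7k^2=\Theta(n)$ operations.

Each pair $(\tau,i)$ has a slot, which concerns the other copy $\bar b=1-b_{\tau,i}$. Its $k$ trials are performed just before the executed query for $(\tau,i)$. They ask whether $(\bar b,i,0)$ is connected to $(\bar b,i',j+1)$, for $i'=1,\dots,k$, and they all claim the answer ``yes''. Exactly one of them is true.

The true trial and the executed query start from the same memory. That memory and the two candidate queries are determined before the coin $b_{\tau,i}$ is flipped, and the coin decides which of the two is executed. So they have the same expected cost. Therefore $\E[T^*]$ is at most twice the expected cost of the sequence.

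Fix a node $v$ and write $\ell=\ell_v$. Condition on all the coins and on all the permutations installed outside $A_v$. This fixes the state before $A_v$. List the phases of $B_v$ in order of $\rev(\tau)$, and do the same for $A_v$. By interleaving, the $s$-th product $\sigma_{b,\tau}$ of $B_v$ involves exactly the first $s$ permutations that $A_v$ installs in copy $b$. Given the first $s-1$ of them, the product is a bijective function of the last one. Hence the $2\ell$ products of $B_v$ are independent uniform permutations, and they determine all operations of $A_v$.

Condition further on the values $\sigma_{b_{\tau,i},\tau}(i)$ for all $\tau\in B_v$ and all $i$. Now all operations of $B_v$ are fixed, and the true trials correspond to the remaining values of the products. In phase $\tau$, let $s_0$ and $s_1$ be the numbers of remaining values in the two copies. Then $s_0+s_1=k$, so these values can be filled in $s_0!\,s_1!\ge(k/2)!\ge k^{k/4}$ equally likely ways, independently for different phases. The vector of true trials is thus uniform on a set of size at least $k^{N/4}$, where $N=k\ell$. Since $k=\Theta(\sqrt n)$, Lemma~\ref{lem:transfer} applies, and~\eqref{eq:total} holds with $\kappa=k$.

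\begin{theorem}\label{thm:conn}
Let $w=O(\log n)$. Every real RAM data structure for dynamic connectivity on $n$ vertices takes $\Omega(n\log n)$ time on some sequence of $O(n)$ operations. This holds even if the graph is always a disjoint union of paths.
\end{theorem}

\subsection{Range counting.}

We may assume that $n$ is a power of two. Points and queries lie in $\{0,\dots,n-1\}^2$, points may coincide, and weights lie in $\{0,\dots,U-1\}$ with $U=n^3$. Let $t_u$ and $t_q$ be the worst-case update and query times. Let $\lambda$ be the least power of two with $\lambda\ge wt_u$, let $\beta=\lambda^{16}$, and let $L$ be the largest integer with $\beta^{L+1}\le n$. Our goal is $t_q=\Omega((\log n/\log\lambda)^2)$. We may assume that $L\ge8$ and $t_q\le\lambda^2$, since otherwise this is immediate.

The insertions form \emph{epochs} $L,L-1,\dots,1$, in this order. Epoch $i$ inserts the $m=\beta^i$ points of the van der Corput set. These are $(n/m)\cdot(x,\rev(x))$ for $0\le x<m$, where $\rev$ now reverses $\log m$ bits. All weights are independent and uniform. After the last epoch we ask one uniformly random query.

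For $1\le a\le i-1$, cut the grid evenly into $\beta^a$ columns and $\beta^{i-a}$ rows, and call the $m$ pieces \emph{$a$-boxes}. Each $a$-box contains exactly one point of epoch $i$, because its column fixes the high bits of $x$ and its row fixes all the other bits. The \emph{incidence vector} of a query is the $0/1$ vector that shows which points of epoch $i$ it dominates.

The next lemma is the cell sampling step. It is purely combinatorial and takes the place of the corresponding step in~\cite{Larsen}.

\begin{lemma}\label{lem:sample}
Let $4\le i\le L$ and $m=\beta^i$. Let $W$ be a set of at most $m\lambda$ cells, and let $C(q)\subseteq W$ be given for every query $q$. Suppose that $|C(q)|\le i/16$ for at least half of the queries. Then there are a set $S\subseteq W$ of size $O(m/\lambda^3)$ and $\Omega(m)$ queries $q$ with $C(q)\subseteq S$ whose incidence vectors are linearly independent.
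\end{lemma}
\begin{proof}
Let $\mu$ be the uniform probability measure on the queries. Call $q$ \emph{cheap} if $|C(q)|\le i/16$. For a cell $c$, let $N_c$ be the set of cheap queries $q$ with $c\in C(q)$. Since $i\le\log n\le\lambda$, we have $\sum_c\mu(N_c)\le\lambda$. Call $c$ \emph{popular} if $\mu(N_c)>\lambda^4/m$. There are at most $m/\lambda^3$ popular cells, and we will put all of them in $S$. Let $C'(q)$ be the set of unpopular cells in $C(q)$.

\medskip
\noindent{\bf A cell is dense at only one aspect ratio.} Let $\eta_a(c,q)$ be the fraction of the $a$-box of $q$ that belongs to $N_c$. Call a cheap query $q$ \emph{irregular} if there are $c\in C'(q)$ and $a\ne a'$ such that both $\eta_a(c,q)$ and $\eta_{a'}(c,q)$ are at least $\beta^{-\Delta/4}$, where $\Delta=|a-a'|$.

Fix an unpopular $c$ and indices $a\neq a'$. At most $m\mu(N_c)\beta^{\Delta/4}$ of the $a$-boxes reach this density, and likewise for the $a'$-boxes. An $a$-box and an $a'$-box meet in measure at most $\beta^{-\Delta}/m$. So the queries made irregular by $(c,a,a')$ have measure at most
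\[
\bigl(m\mu(N_c)\bigr)^2\beta^{\Delta/2}\cdot\beta^{-\Delta}/m\le\mu(N_c)\,\lambda^4\beta^{-1/2}=\mu(N_c)/\lambda^4 .
\]
Summing over $c$ and over the at most $\lambda^2$ pairs $(a,a')$, the irregular queries have measure at most $1/\lambda$. The other cheap queries, which we call \emph{regular}, have measure at least $1/3$.

For a regular $q$ and $c\in C'(q)$, let $a_q(c)$ be an index $a$ that maximizes $\eta_a(c,q)$. Regularity gives
\begin{equation}\label{eq:decay}
\eta_a(c,q)\le\beta^{-|a-a_q(c)|/4}\qquad\text{for all } a.
\end{equation}

\medskip
\noindent{\bf Choosing the aspect ratio.} Call $a$ \emph{bad} for a regular $q$ if, for some integer $s\ge1$, at least $s$ cells $c\in C'(q)$ have $a_q(c)$ in the open interval $(a-2s,a+2s)$. Take a minimal subfamily of these intervals that covers all bad indices. No point lies in three of its members, so their values of $s$ sum to at most $2|C'(q)|$. Hence at most $8|C'(q)|\le i/2$ indices are bad. As $i\ge4$, at least a third of the $i-1$ indices are not bad.

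By averaging, there is an $a$ such that the set $G$ of regular queries for which $a$ is not bad has measure at least $1/9$. Fix this $a$. If $q\in G$, then any $s\ge 1$ cells of $C'(q)$ include a cell $c$ with $|a-a_q(c)|\ge2s$. By~\eqref{eq:decay}, this cell satisfies
\begin{equation}\label{eq:spread}
\eta_a(c,q)\le\beta^{-s/2}=\lambda^{-8s}.
\end{equation}

\medskip
\noindent{\bf Sampling.} Put each cell of $W$ in a set $S'$ independently with probability $p=\lambda^{-4}$. Say that an $a$-box is \emph{hit} if it contains a query $q$ with $C'(q)\subseteq S'$. At least $m/18$ of the $a$-boxes have at least a $1/18$ fraction of their queries in $G$. Take such a box, let $\nu$ be the uniform probability measure on it, and define
\[
Z=\sum_{q\in G}\nu(q)\,p^{-|C'(q)|}\,\mathbf{1}[C'(q)\subseteq S'].
\]
Then $\E[Z]=\nu(G)\ge1/18$. A set $C'(q)$ has at most $\lambda^s$ subsets of size $s$, so~\eqref{eq:spread} gives
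\begin{align*}
\E[Z^2]&=\sum_{q,q'\in G}\nu(q)\nu(q')\,p^{-|C'(q)\cap C'(q')|}
\le\sum_{q\in G}\nu(q)\sum_{D\subseteq C'(q)}p^{-|D|}\,\nu\{q'\in G: D\subseteq C'(q')\}\\
&\le\nu(G)\sum_{s\ge0}\lambda^{s}\lambda^{4s}\lambda^{-8s}\le2\nu(G).
\end{align*}
Thus the box is hit with probability at least $\E[Z]^2/\E[Z^2]\ge1/36$.

The number of hit boxes has expectation $\Omega(m)$ and never exceeds $m$. So it is $\Omega(m)$ with probability $\Omega(1)$. Also $\E|S'|\le m/\lambda^3$. By Markov's inequality with a large enough constant, some outcome has $\Omega(m)$ hit boxes and $|S'|=O(m/\lambda^3)$. Let $S$ consist of this $S'$ and the popular cells.

\medskip
\noindent{\bf Independence.} Index the $a$-boxes by column and row $(u,v)$. Discard the at most $2m/\beta$ boxes in the first column or the first row. Among the remaining hit boxes, keep those with the most common pair of parities of $(u,v)$. This leaves $\Omega(m)$ boxes. In each of them choose a query $q_{uv}$ with $C(q_{uv})\subseteq S$, and let $p_{uv}$ be the point of epoch $i$ in the box $(u-1,v-1)$.

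The query $q_{uv}$ dominates $p_{uv}$. If $q_{u'v'}$ dominates $p_{uv}$, then $u'\ge u-1$ and $v'\ge v-1$, and so $u'\ge u$ and $v'\ge v$ by parity. When ordered by $u+v$, the incidence matrix of these queries and points is therefore triangular with unit diagonal.
\end{proof}

Fix $i$ with $4\le i\le L$, and fix the weights of all other epochs. This fixes the state $M_0$ just before epoch $i$. Let $W$ be the set of cells whose last write during the insertions occurs in epoch $i$. Then $|W|\le mt_u\le m\lambda$. Let $C(q)$ be the set of cells of $W$ that the query $q$ imports. We claim that $\E|C(q)|\ge i/64$, where the expectation is over $q$ and the weights of epoch $i$.

Suppose not. By two applications of Markov's inequality, at least half of the $U^m$ weight vectors satisfy the hypothesis of Lemma~\ref{lem:sample}. For such a vector, take the set $S$ and exactly $\rho=\lceil\delta m\rceil$ of the queries given by the lemma, where $\delta>0$ is an absolute constant. Let $X$ consist of $S$ and all cells written in epochs $i-1,\dots,1$. Then
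\[
|X|\le O(m/\lambda^3)+2\beta^{i-1}\lambda=O(m/\lambda^3).
\]
Let $\xi$ be the final contents of $X$. Every cell imported by one of the $\rho$ queries either lies in $X$ or has not been written since the state $M_0$. So these queries return their correct answers when they are run from $M_\xi$.

Apply Lemma~\ref{lem:main} with $B$ and $Y$ empty, $T=0$, and $t=\lambda^2$. Let $\Q$ contain the trial $(0,q,a)$ for every query $q$ and every $a\in\{0,\dots,n^4\}$. The pair $(X,\Succ(\xi))$ then has $2^{O(|X|\lambda^2)}=2^{O(m/\lambda)}$ possibilities, and the list of $\rho$ queries has at most $n^{2\rho}$. Together they determine the answers to these queries. The other epochs are fixed, so the answers impose $\rho$ independent linear equations on the weights of epoch $i$. These equations have at most $U^{m-\rho}$ solutions in $\{0,\dots,U-1\}^m$. Therefore
\[
U^m/2\le 2^{O(m/\lambda)}\,n^{2\rho}\,U^{m-\rho}=U^m\,2^{O(m/\lambda)}\,n^{-\rho},
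\]
which is false for large $n$. This proves the claim.

The sets $W$ of different epochs are disjoint. So a random query imports at least $\sum_{i=4}^{L}i/64=\Omega(L^2)$ cells in expectation, and each of its steps reads at most $r$ cells.

\begin{theorem}\label{thm:range}
Every real RAM data structure for weighted range counting on the $n\times n$ grid, with at most $n$ insertions and weights less than $n^3$, has query time $\Omega((\log n/\log(wt_u))^2)$, where $t_u$ is its worst-case update time. In particular, if $w$ and $t_u$ are polylogarithmic, then the query time is $\Omega((\log n/\log\log n)^2)$.
\end{theorem}

The last bound is attained by a two-dimensional range tree of degree $\log n$ that stores prefix sums over the children of its nodes.

\subsection{A cell-probe bound that fails on the real RAM.}

Let $n$ be a power of two. The \emph{checked convolution} problem receives pairs $(x_\tau,y_\tau)$ online for $\tau=0,\dots,n-1$, where $x_\tau\in\{0,\dots,n-1\}$ and $y_\tau\in\{0,\dots,n^2\}$. The number $y_\tau$ is a claim about the value
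\[
y^*_\tau=\sum_{j\ge 0:\,2^j\le\tau}x_{\tau-2^j}.
\]
After each pair, the data structure reports whether all claims so far are correct. We take the choice of powers of two as offsets from the lower bounds for online convolution in~\cite{CJS}.

On the real RAM, let $D=n^3$ and compute $\gamma=\sum_{0\le j<\log n}D^{-2^j}$ by repeated squaring. Just before time $\tau$, let $p_\sigma$ be the contribution of $x_0,\dots,x_{\tau-1}$ to $y^*_\sigma$, using offsets less than $n$. We maintain the single number $s=\sum_{\sigma\ge\tau}p_\sigma D^{\tau-\sigma}$, which is initially zero. We have $p_\tau=y^*_\tau$, and the other terms sum to less than one. So the claim $y_\tau$ is correct if and only if $0\le s-y_\tau<1$. If it is, we replace $s$ by $D(s-y_\tau+x_\tau\gamma)$. Otherwise we answer ``no'' from then on. Each operation takes $O(1)$ time.

Now suppose that there are no real cells and that $w=O(\log n)$. Choose the $x_\tau$ independently and uniformly, and make all claims correct. Let every operation be a phase. Fix a node $v$ of the tree, write $\ell=\ell_v$, and condition on all $x_\tau$ with $\tau\notin A_v$. For $\tau\in B_v$, the value $y^*_\tau$ involves $x_{\tau-\ell}$ and no earlier element of $A_v$. So the vector $g$ of claims in $B_v$ determines the values in $A_v$, and it is uniform on a set of size $n^\ell$.

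Define $X$, $Y$, and $\xi$ as in the proof of Lemma~\ref{lem:transfer}, with no trials. Run $B_v$ from $M_\xi$ with every possible vector of claims, and abandon any run that imports a cell of $Y$. A run that is not abandoned is a run of the actual data structure. Hence $g$ is the only vector whose run is completed with the answer ``yes''.

So $(X,Y,\xi)$ determines $g$. Since $\xi$ now consists of words, there are $2^{O(\eps\ell\log n+\log\log n)}$ such triples with $|X|\le2\eps\ell$ and $T\le2\eps\ell\log n$. As before, this gives~\eqref{eq:transfer} with $N=\ell$, and then~\eqref{eq:total} with $\kappa=1$ and $k=n$.

\begin{theorem}\label{thm:sep}
Checked convolution requires $\Omega(\log n)$ amortized time per operation in the cell-probe model with $w=O(\log n)$. The real RAM solves it in $O(1)$ worst-case time per operation after $O(\log n)$ preprocessing time.
\end{theorem}

In this algorithm, every correct claim lets the data structure remove $\Theta(\log n)$ bits from a packed number in constant time. The queries in the connectivity sequence supply the same kind of help. This is why the proof of Theorem~\ref{thm:conn} conditions on the executed queries and decodes from the others.

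\section{Conclusion.}

We have shown that the optimal bounds for partial sums, connectivity in forests, and weighted planar range counting hold on the real RAM, and that not every cell-probe bound does. Lemma~\ref{lem:main} does not depend on the problem and may apply to other encoding arguments.

Several questions remain open. We do not obtain the full trade-off between update and query time of~\cite{PD}, because the transcript of a slow update is too long to record. For the same reason, our $\Omega(\log n)$ bounds do not cover machines that turn a bounded real number into a word or an address in one step. Our proofs also exclude instructions that are not semialgebraic, such as the exponential function. Finally, we do not know whether the superlogarithmic bounds for Boolean problems in~\cite{Ko,LWY} hold on the real RAM.

\end{document}
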